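# A Short Proof of Optimal Listing of Cycles and $st$-Paths in Undirected Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Birmelé et al. (2013) and Sacomoto (2014) showed that the cycles of an undirected graph, and its paths between two given vertices, can be listed in time linear in the size of the input plus the size of the output. Their proof rests on a dynamic data structure for biconnected components. We prove the same theorem without it. In our algorithm, each recursive call removes the vertices of degree two, computes one block tree from scratch, and branches on all the edges at the current vertex. The analysis is a single telescoping inequality.

## 1 Introduction

Let $G$ be a connected undirected graph with $n$ vertices and $m$ edges. Write $\mathcal C(G)$ for its set of simple cycles, $\mathcal P_{s,t}(G)$ for its set of simple paths from $s$ to $t$, and $|\cdot|$ for the number of edges of a cycle or path. A listing algorithm is *optimal* if its running time is proportional to $m$ plus the total length of what it lists.

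### Previous work

Johnson (1975) and Read and Tarjan (1975) list cycles by backtracking in $O(m+n)$ time per cycle, however short the cycles are. The optimal bounds are due to Birmelé et al. (2013), and are presented in full in Section 3.2 of Sacomoto (2014). We know of no other proof.

That proof branches on one edge at a time and restricts the search to the *bead string*, the chain of biconnected components between the current vertex and $t$. The time allowed at a vertex is the size of the first bead, after compacting its vertices of degree two. To stay within this allowance, the algorithm maintains a *certificate*: a compacted DFS tree with lowpoints and sorted lists of back edges. The certificate has separate update procedures for the two branches. Their costs are amortized along *spines* of the recursion tree, and partly charged again to other spines.

We take five ideas from that work: the reduction from cycles to paths, bead strings, compaction, a lower bound on the number of paths in terms of $|E|-|V|$, and the remark that all the branches leaving a vertex see the same block tree. We prove each of them in the form we need.

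Branching on all the edges at a vertex after one computation rooted at $t$ is used for bounded-length paths in Chapter 4 of Sacomoto (2014). Shrinking a subproblem until it has many solutions for its size is the *trimming* of Uno (1998). Uno (2015) bounds total costs through an inequality between a call and its children, and Kurita and Wasa (2021) combine his method with the removal of degree-two vertices to list Eulerian trails.

### Results

We give a new proof that the $st$-paths can be listed in $O(m+\sum_{\pi\in\mathcal P_{s,t}(G)}|\pi|)$ time, and the cycles in $O(m+\sum_{c\in\mathcal C(G)}|c|)$ time (Theorems 6 and 7).

The new point is that a call can afford time linear in its *whole* bead string, measured *before* it compacts it. The edges that survive compaction are paid for by the number of paths, and those that disappear are paid for by the length of the paths. Each call can therefore recompute everything it needs. The certificate, its updates, the spines and the second charging scheme all become unnecessary.

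### Difficult graphs for plain recomputation

Two examples explain the shape of the algorithm.

In $K_{2,k}$, with $s$ and $t$ forming the side of size two, the output has size $2k$. Recomputing the block tree once for each edge at $s$ would cost $\Theta(k^2)$. Hence we compute it once for all these edges.

Next take a path $s=a_1,\dots,a_k$. Join $a_1,\dots,a_{k-1}$ to $t$ by edges, and join $a_k$ to $t$ by a chain of $k^2$ edges. Input and output have size $\Theta(k^2)$, but scanning the chain at every $a_i$ would cost $\Theta(k^3)$. Hence we compact chains, and pass the compacted graph to the recursive calls.

## 2 Preliminaries

All paths and cycles are simple. The graphs built by the algorithm have no loops but may have parallel edges. Paths that use different parallel edges are distinct, and two parallel edges form a cycle. The only $tt$-path is the single vertex $t$.

**Problem 1 (Listing $st$-paths).** For a connected graph $G$ and vertices $s\ne t$, print each member of $\mathcal P_{s,t}(G)$ once.

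**Problem 2 (Listing cycles).** For a connected graph $G$, print each member of $\mathcal C(G)$ once.

A *biconnected component* (BCC) is a maximal connected subgraph that has at least one edge and no articulation point of its own. We use three textbook facts (Diestel, 2005; the algorithm in F2 is from Tarjan, 1972). They also hold in the presence of parallel edges.

* **F1 (Menger's theorem).** Let $A,A'$ be sets of vertices, and suppose that no single vertex lies on all the paths from $A$ to $A'$. Then there are two vertex-disjoint paths from $A$ to $A'$, each meeting $A$ only in its first vertex and $A'$ only in its last.
* **F2 (Block tree).** The BCCs of a connected graph $K$ partition its edges, and every cycle lies in one BCC. Joining each BCC to each of its vertices gives a tree, the *block tree*, whose nodes are the BCCs and the vertices of $K$. It can be computed, with the edge list of each BCC, in $O(1+|E(K)|)$ time.
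* **F3 (Cycle space).** The edge sets of the cycles of a connected graph $K$, viewed as vectors over $\mathrm{GF}(2)$, span a space of dimension $|E(K)|-|V(K)|+1$.

Graphs are passed as lists of edges. To build adjacency lists, we number the endpoints through one table of size $n$, allocated once, and then clear the entries used. Thus "linear time" always refers to the graph at hand.

**Lemma 1.** *Let $x\ne y$ be vertices and $e$ an edge of a BCC $B$. Then some $xy$-path of $B$ uses $e$.*

*Proof.* For every vertex $z$, the graph $B-z$ is connected, and it contains one of $x,y$ and an end of $e$. By F1, there are two disjoint paths from $\{x,y\}$ to the two ends of $e$. Join them by $e$. ∎

## 3 Overview and main ideas

The proof has four steps.

1. Reduce cycles to $st$-paths.
2. Show that one block tree gives the bead string from any vertex, in time linear in that bead string.
3. In each call, compact the bead string, delete its start vertex, and recurse once for each deleted edge.
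4. Bound the total size of all the bead strings by three times the size of the output.

### 3.1 Reduction to $st$-paths

This is the reduction of Birmelé et al. (2013).

**Lemma 2.** *An optimal algorithm for Problem 1 yields an optimal algorithm for Problem 2.*

*Proof.* We keep a collection of edge-disjoint graphs whose cycles are exactly the cycles not yet printed. At first it holds the BCCs of $G$, found in $O(m)$ time. BCCs with a single edge are always discarded.

While the collection is not empty, remove a member $B$ and choose an edge $e=(s,t)$ of $B$. By Lemma 1, every other edge of $B$ lies on an $st$-path, and such a path cannot use $e$. So $B-e$ is connected. List its $st$-paths and close each with $e$, which prints exactly the cycles of $B$ through $e$. Then add the BCCs of $B-e$ to the collection.

If the cycles printed in this round have total length $\ell$, the round takes $O(|E(B)|+\ell)$ time. These cycles cover $E(B)$, so this is $O(\ell)$. ∎

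### 3.2 Decomposition in biconnected components

From now on the target $t$ is fixed. For a connected graph $K$ containing $v$ and $t$, let $B_{v,t}(K)$ be the union of the $vt$-paths of $K$. It has the same $vt$-paths as $K$.

We call a graph a *bead string from $v$* if it is the union of its own $vt$-paths. Thus $B_{v,t}(K)$ is a bead string from $v$, and the only bead string from $t$ is the single vertex $t$.

**Lemma 3.** *Given the block tree of $K$ rooted at $t$, and any vertex $v$, we can build $B_{v,t}(K)$ in $O(1+|E(B_{v,t}(K))|)$ time.*

*Proof.* Assume $v\neq t$, and let $v=x_0,B_1,x_1,\dots,B_r,x_r=t$ be the tree path from $v$ to the root. We claim that $B_{v,t}(K)=B_1\cup\dots\cup B_r$. It then suffices to follow parent pointers and copy the edge lists met.

Since the block tree has no cycle, $B_i$ and $B_{i+1}$ share only $x_i$, and the other pairs are disjoint. Hence choosing an $x_{i-1}x_i$-path in each $B_i$ gives a $vt$-path. By Lemma 1, every edge of every $B_i$ lies on such a path.

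Conversely, take a $vt$-path of $K$ and replace each of its edges by the BCC containing it. This gives a walk from $v$ to $t$ in the block tree, which repeats no vertex of $K$. A BCC $B$ off the tree path can be reached from $v$ or from $t$ only through one and the same neighbour $z$, a vertex of $K$. A walk visiting $B$ would visit $z$ both before and after. So the path uses only edges of $B_1,\dots,B_r$. ∎

### 3.3 Compaction and partition scheme

For a bead string $H$ from $u$, let $p(H)$ be the number of its $ut$-paths and $L(H)$ the sum of their lengths. Every edge of $H$ has length one here, even if it was created by the following operation.

Let $x\notin\{u,t\}$ have degree two in $H$, with edges $e=(a,x)$ and $f=(x,b)$. To *suppress* $x$, replace $x$, $e$ and $f$ by a new edge $(a,b)$ that stores $x$ and pointers to $e$ and $f$. An edge that stands for $\ell$ edges of $G$ is then the root of a full binary tree with $\ell$ leaves. It can be *expanded* into those edges, starting from either end, in $O(\ell)$ time.

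**Lemma 4.** *Let $H$ be a bead string from $u\ne t$, with $k$ vertices of degree two outside $\{u,t\}$. Suppressing them all takes $O(|E(H)|)$ time, and gives a bead string $X$ from $u$ such that:*

1. *every vertex of $X$ other than $u,t$ has degree at least three;*
2. *the $ut$-paths of $H$ and of $X$ are in a bijection that preserves expansions;*
3. *$|E(H)|=|E(X)|+k$ and $L(H)\ge L(X)+k$.*

*Proof.* Consider one suppression. A $ut$-path uses both $e$ and $f$ or neither, and at least one path uses both. So $a\ne b$, and replacing $e,f$ by the new edge is a bijection on $ut$-paths. The result is again a bead string. It has one edge fewer, and its value of $L$ is smaller by at least one.

No remaining vertex changes degree, so one pass over the vertices performs all the suppressions, each in constant time. Item 1 holds because a vertex other than $u,t$ is internal to some path, and so has degree at least two. ∎

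We write $X=\mathtt{compact}(H)$. In the algorithm below, $H$ is a bead string from $u$. The sequence $\pi_s$ of edges chosen so far is kept on a shared stack. The first call is $\mathtt{list\_paths}(\emptyset,s,B_{s,t}(G))$.

> **Algorithm 1:** $\mathtt{list\_paths}(\pi_s,u,H)$
>
> 1. **if** $u=t$ **then** print the expansion of $\pi_s$ and **return**
> 2. $X:=\mathtt{compact}(H)$
> 3. compute the block tree of $X-u$, rooted at $t$
> 4. **for each** edge $e=(u,v)$ of $X$ **do** $\mathtt{list\_paths}(\pi_s\cdot e,\ v,\ B_{v,t}(X-u))$

The graph $X-u$ is connected, because each of its vertices reaches $t$ along a final segment of a $ut$-path.

Let $e_i=(u,v_i)$, for $1\le i\le d$, be the edges of $X$ at $u$, and put $H_i=B_{v_i,t}(X-u)$. Classifying paths by their first edge gives the partition

$$\mathcal P_{u,t}(X)=\bigsqcup_{i=1}^d\ e_i\cdot\mathcal P_{v_i,t}(H_i).\tag{1}$$

By (1), Lemma 4 and induction on $|V(H)|$, a call prints the expansion of $\pi_s\cdot\rho$ once for each $ut$-path $\rho$ of $H$, and prints nothing else. So the first call solves Problem 1.

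### 3.4 Recursion tree and cost amortization

Let $R$ be the recursion tree, and $H_r$ the bead string of a node $r\in R$. We charge the construction of $H_r$ to $r$ itself, not to its parent. By F2 and Lemmas 3 and 4, the cost of $r$ is

$$T(r)=\begin{cases}O(|E(H_r)|)&\text{if $r$ is internal,}\\ O(|\pi|)&\text{if $r$ is the leaf that prints $\pi$.}\end{cases}\tag{2}$$

The next lemma is proved in Section 4.

**Lemma 5.** $\displaystyle\sum_{r\in R}|E(H_r)|\le 3\sum_{\pi\in\mathcal P_{s,t}(G)}|\pi|$.

The only cost not counted in (2) is $O(m)$, for the block tree of $G$. Summing (2) with Lemma 5, and then applying Lemma 2, gives the two main results.

**Theorem 6.** *Algorithm 1 lists the $st$-paths of $G$ in $O\big(m+\sum_{\pi\in\mathcal P_{s,t}(G)}|\pi|\big)$ time.*

**Theorem 7.** *The cycles of $G$ can be listed in $O\big(m+\sum_{c\in\mathcal C(G)}|c|\big)$ time.*

## 4 Amortization strategy

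We first bound the number of paths from below. Birmelé et al. (2013) prove a similar bound for one BCC by ear decomposition. We use the cycle space, which handles a whole bead string at once.

**Lemma 8.** *Every bead string $X$ from $u\ne t$ satisfies $p(X)\ge|E(X)|-|V(X)|+2$.*

*Proof.* Let $c$ be a cycle of $X$. Given any vertex $z$, choose a vertex $w\ne z$ on $c$ and a $ut$-path through $w$. Cutting this path at $w$ gives two parts, one of which avoids $z$. So no single vertex lies on all the paths from $\{u,t\}$ to $V(c)$.

By F1, there are disjoint paths from $u$ and from $t$ to $c$, each meeting $c$ only in its last vertex. Joining them by either arc of $c$ gives two $ut$-paths $\rho,\rho'$ with $c=\rho+\rho'$ over $\mathrm{GF}(2)$.

Fix one $ut$-path $\rho_0$. Since $c=(\rho+\rho_0)+(\rho'+\rho_0)$, every cycle lies in the span of the $p(X)-1$ vectors $\rho+\rho_0$ with $\rho\ne\rho_0$. By F3, $p(X)-1\ge|E(X)|-|V(X)|+1$. ∎

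*Proof of Lemma 5.* Consider an internal node with bead string $H$, and let $X$, $k$ and $H_1,\dots,H_d$ be as in Section 3.3. Summing degrees in $X$ gives $2|E(X)|\ge3(|V(X)|-2)$. Lemma 8 then yields $p(X)\ge|E(X)|/3$, and so

$$|E(H)|=|E(X)|+k\le 3\,\big(p(X)+k\big).$$

In (1), each path of $X$ loses exactly its first edge. Together with Lemma 4, this gives

$$L(H)\ge k+L(X)=k+p(X)+\sum_{i=1}^d L(H_i).$$

Combining the two, we obtain

$$|E(H)|\le 3\Big(L(H)-\sum_{i=1}^d L(H_i)\Big).\tag{3}$$

At a leaf, $|E(H)|=L(H)=0$, so (3) holds there with $d=0$. Sum (3) over all the nodes of $R$. The right-hand side telescopes to $3L(B_{s,t}(G))=3\sum_{\pi\in\mathcal P_{s,t}(G)}|\pi|$. ∎

Theorems 6 and 7 are now proved.

## 5 Implementation in linear space

The theorems concern time only, and do not depend on this section. As written, Algorithm 1 keeps one graph per active call and so uses $O(nm)$ space. Moving edges instead of copying them removes this overhead.

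**Proposition 9.** *The bounds of Theorems 6 and 7 can be attained in $O(m)$ space.*

*Proof.* Each call receives a doubly linked list of edge records, and hands back the same records when it returns. A block tree is stored as a doubly linked list of BCC records, each holding an edge list and the name of its parent vertex. One global array $\mathit{up}$ gives the parent BCC of each vertex other than $t$.

To build $H_i$, concatenate the edge lists of the BCCs on the tree path from $v_i$ to $t$, and free their BCC records. The recursive call and its descendants change $\mathit{up}[x]$ only for $x\in V(H_i)\setminus\{t\}$. These vertices are exactly the children of the freed BCCs, and the freed BCCs are exactly the BCCs of $H_i$. So when the call returns, recomputing the block tree of $H_i$ rooted at $t$ restores the block tree of $X-u$. This costs $O(1+|E(H_i)|)$, which we charge to the child.

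After the loop, gather the edges of the BCCs and the edges at $u$, and undo the suppressions in reverse order. This takes $O(|E(H)|)$ time, so (2) still holds.

There are at most $n$ active calls, and each vertex is suppressed by at most one of them. Hence at most $m+n$ edge records exist at any time. Each is in at most one edge list, and each BCC record owns a non-empty list. Adjacency lists and other working data of lines 2 and 3 are freed before recursing. The total space is therefore $O(m)$. For cycles, the graphs stored in Lemma 2 are edge-disjoint and add $O(m)$. ∎

## 6 Discussion and conclusions

The optimal bounds for cycles and $st$-paths need no graph algorithm beyond the static computation of biconnected components. The total length $L$ of the paths of a subproblem acts as a potential, and its decrease from a call to its children pays for that call.

The argument relies on the graph being undirected. In a directed graph, deciding whether a given arc lies on an $st$-path is NP-hard (Fortune et al., 1980), so no efficient analogue of Lemma 3 can be expected. The argument also spends time proportional to the length of each path, even when nothing is printed. It therefore does not answer the question of Sacomoto (2014) on counting $st$-paths in constant time per path.

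## Bibliography

Birmelé, E., Ferreira, R., Grossi, R., Marino, A., Pisanti, N., Rizzi, R., and Sacomoto, G. (2013). Optimal listing of cycles and st-paths in undirected graphs. In *SODA 2013*. Preliminary version: arXiv:1205.2766.

Diestel, R. (2005). *Graph Theory*, 3rd edition. Springer.

Fortune, S., Hopcroft, J., and Wyllie, J. (1980). The directed subgraph homeomorphism problem. *Theoretical Computer Science*, 10:111–121.

Johnson, D. B. (1975). Finding all the elementary circuits of a directed graph. *SIAM Journal on Computing*, 4:77–84.

Kurita, K. and Wasa, K. (2021). Constant amortized time enumeration of Eulerian trails. arXiv:2101.10473.

Read, R. C. and Tarjan, R. E. (1975). Bounds on backtrack algorithms for listing cycles, paths, and spanning trees. *Networks*, 5:237–252.

Sacomoto, G. (2014). *Efficient Algorithms for de novo Assembly of Alternative Splicing Events from RNA-seq Data*. PhD thesis, Université Claude Bernard Lyon 1. arXiv:1406.6047.

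Tarjan, R. E. (1972). Depth-first search and linear graph algorithms. *SIAM Journal on Computing*, 1:146–160.

Uno, T. (1998). A new approach for speeding up enumeration algorithms. In *ISAAC 1998*.

Uno, T. (2015). Constant time enumeration by amortization. In *WADS 2015*. Preliminary version: arXiv:1407.3857.
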